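\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\bV}{\mathbb V}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}
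\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An invariance principle for mean field games and\\ master equations on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuum limits of mean field games with logarithmic-mean mobility and individual noise along arbitrary sequences of finite weighted graphs. For the quadratic cost, the equilibria and the Hamilton--Jacobi--Bellman value functions converge to those of a controlled diffusion if and only if the random walks on the graphs converge to that diffusion. No ellipticity, isotropy or degree bound is assumed, the data need not be convex, and the limit space may be a fractal. For monotone data the solutions of the master equations converge as well. For general uniformly convex costs and a smooth limit space we prove a compactness theorem, in which the limit Hamiltonian is independent of the density. As a consequence we obtain almost sure homogenization, with an explicit effective Hamiltonian, in stationary ergodic environments whose weights and inverse weights are integrable. Finally, for the quadratic cost and equicontinuous heat kernels, we show that the equilibrium jump rates are positive on all sufficiently fine graphs.
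\end{abstract}

\section{Introduction}

This paper identifies the continuum limits of the mean field games (MFG) with individual noise that Gangbo, Munoz, Wu and Zhang \cite{GMWZ} constructed on finite weighted graphs. They solve the MFG system, the master equation and the Hamilton--Jacobi--Bellman (HJB) equation on every connected graph. Their constants depend on the number of vertices and on the extreme weights, and the passage to the limit is left open in \cite[Remark 5.14]{GMWZ} even for uniform grids on the torus. We treat arbitrary sequences of graphs and show that the nonlinear limit is governed by the linear one. For the quadratic cost, the games converge exactly when the individual noise does. For other costs, the effective Hamiltonian is computed from the correctors of the graph Laplacian.

The model is built on the logarithmic mean $\theta(r,s)=(r-s)/(\log r-\log s)$ of discrete optimal transport \cite{CHLZ,Maas,Mielke}. Each edge of a graph $\bG=(\bV,\bE,\omega)$ carries a function $h_{ij}\in C^2(\R)$ with
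\begin{equation}\label{eq:h}
h_{ji}(p)=h_{ij}(-p),\qquad h_{ij}(0)=h_{ij}'(0)=0,\qquad \Lambda^{-1}\le h_{ij}''\le\Lambda .
\end{equation}
This is the model family of \cite[Example 5.4]{GMWZ} with quadratic growth. The MFG system is
\begin{equation}\label{eq:mfg}
\begin{cases}
-\dot\phi^i-\Delta\phi^i+\sum_j\partial_1\theta(\rho^i,\rho^j)\,h_{ij}(-\nabla\phi^{ij})=F[\rho]^i,\\
\dot\rho-\Delta\rho+\nabla\cdot\big(\theta(\rho)\,h'(-\nabla\phi)\big)=0,\\
\phi(T)=G[\rho(T)],\qquad \rho(0)=\mu .
\end{cases}
\end{equation}
The coefficient $\partial_1\theta(\rho^i,\rho^j)$ is unbounded and responds to oscillations of the density across a single edge. Without noise, optimal flows exploit such oscillations. The discrete transport distances converge to the Wasserstein distance on uniform grids \cite{GM}, but on general meshes this requires an isotropy condition \cite{GKM}. On periodic graphs the limit is given by a nonlinear cell problem that involves $\theta$ \cite{GKMP}. Our results show that the individual noise removes this effect.

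Convergence of discrete MFG systems and master equations is known for consistent schemes on regular grids; see \cite{AP,BC}. The schemes of \cite{CD1,CD2} approximate the equations of \cite{GMWZ} on a fixed graph, and \cite{CDM,LS} study periodic homogenization of MFG with vanishing viscosity. The closest work to ours concerns the gradient structure of the uncontrolled Fokker--Planck equation. Forkert, Maas and Portinale \cite{FMP} proved its convergence on regular finite-volume meshes without isotropy; see also \cite{GY,HT}. Here the flow is controlled, so matching upper and lower bounds on the action are needed, and the graphs have no regularity. For a single elliptic equation with quadratic growth, the description of the homogenized nonlinearity by linear correctors goes back to Bensoussan, Boccardo and Murat \cite{BBM}.

Throughout, $(X,\sd)$ is a compact metric space and $\m$ is a probability measure of full support. We fix a strongly local regular Dirichlet form $\cE$ on $L^2(X,\m)$, with generator $\sL$ and semigroup $P_t$; it defines a symmetric diffusion on $X$ \cite{FOT}. We consider finite connected graphs $\bG_k$ with $\bV_k\subset X$, whose uniform probability measures converge weakly to $\m$. Their heat semigroups and Dirichlet forms are $P^k_t$ and $\cE_k$, and $\Lambda$ does not depend on $k$. Two conditions on the noise will appear.
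\begin{enumerate}
\item[(W)] $\ip{P^k_tf,g}\to\int_X (P_tf)\,g\,d\m$ for all $t>0$ and $f,g\in C(X)$.
\item[(C)] Every sequence $\zeta_k:\bV_k\to\R$ with $\sup_k(\|\zeta_k\|_\infty+\cE_k(\zeta_k))<\infty$ is relatively compact in $L^2$, and its limit points are functions on $X$.
\end{enumerate}
Condition (W) says that the two-time distributions of the stationary random walks converge. Condition (C) is a Rellich theorem along the sequence.

The remaining notation is explained in Sections \ref{sec:notation} and \ref{sec:limit}. It includes convergence of functions on varying spaces, the classes of couplings, the HJB value functions $\cU_k$ and $\cU$, and the limit game. The first theorem concerns the logarithmic-mean Hamiltonian itself.

\begin{theorem}[Invariance principle]\label{thm:main}
Let $h_{ij}(p)=p^2/2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition {\rm(W)} holds.
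\item[(ii)] For all $T>0$, all $\cF,\cG\in C(\cP(X))$ and all $\mu_k\to\mu$ with bounded entropy, $\cU_k(\mu_k)\to\cU(\mu)$.
\item[(iii)] For all $T>0$, all nonlocal couplings $(F,G)$ and all $\mu_k\to\mu$ with bounded entropy, every sequence $(\phi_k,\rho_k)$ of solutions of \eqref{eq:mfg} has the following property. Each subsequence has a further subsequence along which
\begin{equation}\label{eq:conv}
\rho_k\to\rho\ \text{ in }C([0,T];\cP(X)),\qquad \ip{|\phi_k(t)-\phi(t)|,\rho_k(t)}\to0\ \text{ for all }t\in[0,T],
\end{equation}
where $(\phi,\rho)$ is an equilibrium of the limit game.
\end{enumerate}
If {\rm(W)} and {\rm(C)} hold, then {\rm(iii)} is valid for local couplings too, and $\rho_k\to\rho$ in $L^1$ of space-time. In either case, if $(F,G)$ is monotone, the limit equilibrium is unique and the whole sequence converges.
\end{theorem}

Under the hypotheses of \cite[Theorem 1.2]{GMWZ}, the classical solution $u_k(t,\mu_k)$ of the master equation on $\bG_k$ is the initial value of $\phi_k$ for the horizon $T-t$. Define the master field $U(t,\cdot,\mu)$ of the limit game in the same way. Then \eqref{eq:conv} gives
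\[
\ip{|u_k(t,\mu_k)-U(t,\cdot,\mu)|,\mu_k}\to0 .
\]

Conditions (W) and (C) hold whenever the eigenvalues and eigenspaces of the graph Laplacians converge to those of an operator with discrete spectrum. This covers random geometric graphs on point clouds \cite{GTS}. They also hold for the standard approximations of the Sierpi\'nski gasket with $\omega_{ij}=5^k$ \cite{Kig}.

For other costs the limit also depends on the functions $h_{ij}$, but only through a Hamiltonian $\bar H(x,p)$. The dependence on the density in \eqref{eq:mfg} always disappears.

\begin{theorem}[General costs]\label{thm:general}
Let $X$ be a closed Riemannian manifold, let $\m$ have a smooth positive density, and let $\cE(u)=\int|Du|^2d\m$. Assume \eqref{eq:h}, {\rm(W)} and {\rm(C)}. Then some subsequence of $(\bG_k)$ has an effective Hamiltonian $\bar H$ in the sense of Definition \ref{def:eff}. Along every such subsequence, assertions {\rm(ii)} and {\rm(iii)} and the last two sentences of Theorem \ref{thm:main} hold, with the limit system
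\begin{equation}\label{eq:limit}
\begin{cases}
-\partial_t\phi-\sL\phi+\bar H(x,D\phi)=F[\rho],\qquad &\phi(T)=G[\rho(T)],\\
\partial_t\rho-\sL\rho-\dv_\m\big(\rho\,D_p\bar H(x,D\phi)\big)=0,&\rho(0)=\mu .
\end{cases}
\end{equation}
\end{theorem}

The third theorem computes $\bar H$ in a random medium. Let $(\mathsf s_x)_{x\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space with expectation $\mathbf E$. For $a=1,\dots,d$, let $\omega_a>0$ be a random variable, and let $h_a$ be a random function satisfying the last two conditions in \eqref{eq:h}. Let $\bV_k=k^{-1}\mathbb Z^d/\mathbb Z^d\subset\T^d$. For $x\in\{0,\dots,k-1\}^d$, the edge from $i=x/k$ to $j=(x+e_a)/k$ carries
\[
\omega_{ij}=k^2\,\omega_a\circ\mathsf s_x,\qquad h_{ij}=h_a\circ\mathsf s_x .
\]
Give random vectors the norm $\|\xi\|^2=\mathbf E\sum_a\omega_a\xi_a^2$, and set $(\mathsf D\chi)_a=\chi\circ\mathsf s_{e_a}-\chi$. For $p\in\R^d$, let $\xi^p$ be the element of least norm in the closure of $\{p+\mathsf D\chi:\chi\text{ bounded}\}$. This is the usual corrected gradient of the random walk.

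\begin{theorem}[Stochastic homogenization]\label{thm:random}
Assume $\mathbf E[\omega_a+\omega_a^{-1}]<\infty$ for every $a$. Almost surely, the conclusions of Theorem \ref{thm:general} hold along the whole sequence, with Lebesgue measure $\m$, with $\sL=\dv(\bar AD\,\cdot)$, and with
\begin{equation}\label{eq:cell}
p\cdot\bar Ap=\mathbf E\sum_a\omega_a(\xi^p_a)^2,\qquad \bar H(p)=\mathbf E\sum_a h_a\big(\sqrt{\omega_a}\,\xi_a^p\big).
\end{equation}
\end{theorem}

For instance, if $d=1$, then $\bar A=1/\mathbf E[\omega_1^{-1}]$ and $\bar H(p)=\mathbf E\,h_1(\bar Ap/\sqrt{\omega_1})$.

The last theorem concerns the game-theoretic meaning of \eqref{eq:mfg}. For the quadratic cost, the Markov-chain Nash equilibrium of \cite[Theorem 5.13]{GMWZ} is conditional on the nonnegativity of the rates
\[
Q^{ij}=\omega_{ij}\big(1-\partial_1\theta(\rho^i,\rho^j)(\phi^j-\phi^i)\big).
\]
The route to this condition suggested in \cite[Remark 5.14]{GMWZ} is a uniform bound on $\nabla\phi$, which cannot be expected on irregular graphs. We use instead three properties of the transition probabilities $p^k_t(i,j)$ of the random walk:
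\begin{enumerate}
\item[(U1)] $\max_{(i,j)\in\bE_k}\sd(i,j)\to0$;
\item[(U2)] $\lim_{r\to0}\limsup_k\max_{\sd(i,j)\le r}\sum_y|p^k_\tau(i,y)-p^k_\tau(j,y)|=0$ for every $\tau>0$;
\item[(U3)] $\lim_{\tau\to0}\limsup_k\max_{i}\sup_{s\le\tau}\sum_y p^k_s(i,y)\,\sd(i,y)=0$.
\end{enumerate}
They hold on the grids above for arbitrary weights comparable to $k^2$ \cite{SZ}. They also hold on the gasket, where the energy controls a H\"older norm \cite{Kig}.

\begin{theorem}[Admissibility on irregular graphs]\label{thm:nash}
Let $h_{ij}(p)=p^2/2$ and assume {\rm(U1)--(U3)}. Suppose that $\max_{\bV_k}|\mu_k-\mu|\to0$ for a positive $\mu\in C(X)$. Then, for every coupling, every sequence of solutions of \eqref{eq:mfg} satisfies
\[
\max_{t\in[0,T]}\ \max_{(i,j)\in\bE_k}\big|Q^{ij}_k(t)/\omega_{ij}-1\big|\to0 .
\]
In particular, the equilibrium control is admissible for all large $k$.
\end{theorem}

All four theorems concern bounded couplings, and none gives a rate of convergence. Unbounded local couplings are not covered.

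Section \ref{sec:estimates} proves the central estimate, Theorem \ref{thm:estimate}. It compares \eqref{eq:mfg} with any approximate solution of a density-independent HJB equation, with constants that do not depend on the graph. The proof renormalizes the continuity equation, an idea used for continuum MFG in \cite{Por}. The identity $\nabla\rho=\theta(\rho)\nabla\log\rho$ allows the resulting errors to be absorbed by the entropy production.

Section \ref{sec:trial} constructs the approximate solutions from (W). Strong locality enters through one fact: edges with large increments carry a vanishing amount of energy (Lemma \ref{lem:energy}). Section \ref{sec:conv} deduces the $\Gamma$-convergence of the actions by convex duality and proves Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:random} proves Theorem \ref{thm:random}. Section \ref{sec:nash} proves Theorem \ref{thm:nash} by rewriting \eqref{eq:mfg} as two HJB equations that run in opposite directions of time.

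\subsection{Notations and preliminaries}\label{sec:notation}

Let $\bG$ have $n$ vertices and symmetric weights $\omega_{ij}>0$ on $\bE$, which contains both orientations of each edge. Sums over $j$ run over the neighbors of $i$. For functions $f,g$ on $\bV$ and a symmetric function $A$ on $\bE$, set
\[
\ip{f,g}=\frac1n\sum_if^ig^i,\qquad \ip f=\ip{f,1},\qquad \av A=\frac1{2n}\sum_{(i,j)\in\bE}A^{ij}.
\]
Write $\delta f^{ij}=f^i-f^j$, $\hat f^{ij}=(f^i+f^j)/2$ and $\nabla f=\sqrt\omega\,\delta f$. For skew-symmetric $w$, let $(\nabla\cdot w)^i=\sum_j\sqrt{\omega_{ij}}\,w^{ji}$, so that $\ip{\nabla\cdot w,f}=-\av{w\nabla f}$. The Laplacian is $\Delta=\nabla\cdot\nabla$. We use
\[
\Gamma(f)^i=\frac12\sum_j(\nabla f^{ij})^2,\qquad \sH(f)^i=\frac12\sum_jh_{ij}(-\nabla f^{ij}),
\]
\[
\cE_\bG(f,g)=\av{\nabla f\,\nabla g},\qquad \cE_\bG(f)=\cE_\bG(f,f),\qquad \cE^{(4)}_\bG(f)=\av{\omega(\delta f)^4}.
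\]
On $\bG_k$ the subscript is $k$. Note that
\[
\Delta f^2=2f\Delta f+2\Gamma(f),\qquad 0\le\sH(f)\le\tfrac\Lambda2\Gamma(f),\qquad \ip{\sH(f),g}=\av{\hat g\,h(-\nabla f)}.
\]

A \emph{density} on $\bG$ is a function $\rho>0$ with $\ip\rho=1$. It is $n$ times a probability vector of \cite{GMWZ}, which makes no difference because $\theta$ is $1$-homogeneous. We identify densities with elements of $\cP(X)$, the space of probability measures with the weak topology. The function $\theta$ is concave and lies between the minimum and the arithmetic mean of its arguments. We write $\theta=\theta(\rho)$ for the edge function $\theta(\rho^i,\rho^j)$, and set
\[
\Ent(\rho)=\ip{\rho,\log\rho},\qquad I(\rho)=\av{\nabla\rho\,\nabla\log\rho}=\av{\theta\,|\nabla\log\rho|^2}.
\]
We say that $\mu_k\to\mu$ \emph{with bounded entropy} if $\mu_k\to\mu$ in $\cP(X)$ and $\sup_k\Ent(\mu_k)<\infty$. Then $\mu$ has a density of finite entropy with respect to $\m$, which may vanish on part of $X$.

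To compare functions on different spaces, choose random variables $\mathsf x_k$ uniform on $\bV_k$ and $\mathsf x$ of law $\m$, on one probability space $\Omega$, with $\mathsf x_k\to\mathsf x$ almost surely. Functions on $\bV_k$ and on $X$ then become functions on $\Omega$. Convergence in $L^p$ and the bracket $\ip{\cdot,\cdot}$ are understood there; compare \cite{GTS,KS}. The restrictions to $\bV_k$ of a continuous function converge to that function. By a diagonal argument, every bounded function on $X$, or on $[0,T]\times X$, is the $L^2$ limit of uniformly bounded functions on the graphs.

A \emph{coupling} is a pair
\[
F[\nu](x)=F(x,\nu,\nu(x)),\qquad G[\nu](x)=G(x,\nu),
\]
where $F$ is bounded and continuous on $X\times\cP(X)\times[0,\infty)$ and $G$ is continuous on $X\times\cP(X)$. In Theorems \ref{thm:general} and \ref{thm:random} we also require $G(\cdot,\nu)\in C^2(X)$. The coupling is \emph{nonlocal} if $F$ does not depend on its last argument, and \emph{local} otherwise. It is \emph{monotone} if $\ip{F[\nu]-F[\nu'],\nu-\nu'}\ge0$ for all probability densities $\nu,\nu'$ on $X$, and the same holds for $G$. When the coupling is $C^1$ on the simplex of the graph, \eqref{eq:mfg} has a classical solution by \cite[Theorem 1.2]{GMWZ}.

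\subsection{Actions and limit games}\label{sec:limit}

An \emph{admissible pair} $(\rho,w)$ on $\bG$ consists of an absolutely continuous curve of densities and a square integrable skew-symmetric $w$ such that $\dot\rho+\nabla\cdot w=\Delta\rho$. Let $l_{ij}$ be the Legendre transform of $h_{ij}$. The action is
\[
\cA(\rho,w)=\int_0^T\av{\theta\,l(w/\theta)}\,dt\ \ge\ \frac1{2\Lambda}\int_0^T\av{w^2/\theta}\,dt .
\]
It is convex, since $\theta l(w/\theta)=\sup_p\,(wp-\theta h(p))$ and $h\ge0$. Given $\mu_k$, define $\cJ_k(\rho)=\inf_w\cA(\rho,w)$ for admissible curves on $\bG_k$ that start at $\mu_k$. Set $\cJ_k=+\infty$ on the rest of $\mathbf C:=C([0,T];\cP(X))$. The HJB value function is
\begin{equation}\label{eq:value}
\cU_k(\mu_k)=\inf_{\rho\in\mathbf C}\Big\{\cJ_k(\rho)+\int_0^T\cF(\rho(t))\,dt+\cG(\rho(T))\Big\}.
\end{equation}
Up to the sign of $\cF$, this is the value function of \cite[Section 1.2]{GMWZ}. Curves that touch the boundary of the simplex are allowed there. This does not change the infimum, because a curve can be mixed with a small multiple of the heat flow, whose action is zero.

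We now define the limit action $\cJ$ for an initial density $\mu$ of finite entropy. We also define the individual value $\Phi[f,g]$ for a running cost $f\in L^\infty([0,T]\times X)$ and a terminal cost $g$.

\emph{The quadratic case} (Theorem \ref{thm:main}). Let $\mathbb P_\mu$ be the law on $C([0,T];X)$ of the diffusion started from $\mu$. For $\rho(0)=\mu$, let $\cJ(\rho)$ be the infimum of $2\Ent(\mathbb Q\,|\,\mathbb P_\mu)$ over the laws $\mathbb Q$ with time marginals $\rho(t)$. For $g\in C(X)$, set $\Phi[f,g]=-2\log b$, where $b$ is the mild solution of
\begin{equation}\label{eq:FK}
-\partial_tb-\sL b=-\tfrac12fb,\qquad b(T)=e^{-g/2}.
\end{equation}
On a manifold this is the game with Hamiltonian $|p|^2/2$, by Girsanov's theorem and the Hopf--Cole transformation.

\emph{The smooth case} (Theorem \ref{thm:general}). Here $\bar H:T^*X\to[0,\infty)$ is measurable and satisfies
\begin{equation}\label{eq:Hbar}
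\bar H(x,0)=0,\qquad \bar H-\tfrac1{2\Lambda}|p|^2\ \text{ and }\ \tfrac\Lambda2|p|^2-\bar H\ \text{ are convex in }p .
\end{equation}
Let $\bar L(x,v)=\sup_p(-p\cdot v-\bar H(x,p))$. For a curve of densities with $\rho(0)=\mu$, let $\cJ(\rho)$ be the infimum of $\int_0^T\ip{\bar L(\cdot,v),\rho}\,dt$ over the fields $v$ with $\partial_t\rho+\dv_\m(\rho v)=\sL\rho$. For $g\in C^2(X)$, let $\phi=\Phi[f,g]$ solve
\[
-\partial_t\phi-\sL\phi+\bar H(x,D\phi)=f,\qquad\phi(T)=g .
\]
By the classical theory of equations with quadratic growth, there is a unique solution that lies in $W^{2,1}_p$ for every $p<\infty$; see \cite[Chapters IV, V]{LSU} and \cite{CG}. In particular $D\phi$ is continuous on $[0,T]\times X$.

In both cases $\cJ=+\infty$ on the rest of $\mathbf C$, and we use two standard facts.
\begin{enumerate}
\item[(P1)] $\cJ$ is convex and has compact sublevel sets in $\mathbf C$.
\item[(P2)] The functional $\cJ(\rho)+\int_0^T\ip{f,\rho}dt+\ip{g,\rho(T)}$ has exactly one minimizer, and its minimum is $\ip{\Phi[f,g](0),\mu}$.
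\end{enumerate}
In the quadratic case, (P1) follows from the compactness of the sublevel sets of relative entropy, and (P2) is the Gibbs variational principle combined with the Feynman--Kac formula. In the smooth case, bounded action gives equicontinuity in time and bounded entropy \cite[Section 7.4]{BKRS}. Thus $\rho$ and $\rho v$ are weakly compact in $L^1$, and (P1) follows from the convexity of the integrand in $(\rho,\rho v)$. Testing the equation for $\rho$ with $P_\eps\phi$ and letting $\eps\to0$ gives (P2), with the bounded optimal drift $-D_p\bar H(x,D\phi)$.

The value $\cU(\mu)$ is defined by \eqref{eq:value} with $\cJ$ in place of $\cJ_k$. An \emph{equilibrium of the limit game} is a pair $(\phi,\rho)$ such that, for $f=F[\rho]$ and $g=G[\rho(T)]$, the curve $\rho$ is the minimizer in (P2) and $\phi=\Phi[f,g]$. In the smooth case this is \eqref{eq:limit}.

\section{Graph-independent estimates for the continuity equation}\label{sec:estimates}

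In this section the graph is fixed, and no constant depends on it. For every admissible pair and every $\varphi$ that is Lipschitz in time,
\begin{equation}\label{eq:basic}
\frac d{dt}\ip{\varphi,\rho}=\ip{\dot\varphi+\Delta\varphi,\rho}+\av{w\nabla\varphi}.
\end{equation}

\begin{lemma}[Entropy estimate]\label{lem:entropy}
Every admissible pair satisfies
\[
\Ent(\rho(t))+\frac12\int_0^tI(\rho)\,ds\le\Ent(\rho(0))+\Lambda\,\cA(\rho,w).
\]
\end{lemma}
\begin{proof}
We have $\frac d{dt}\Ent(\rho)=\av{w\nabla\log\rho}-I(\rho)\le\frac12\av{w^2/\theta}-\frac12I(\rho)$.
\end{proof}

For $\eps\in(0,1)$, set $R=e^{2/\eps}$ and define
\[
S(0)=0,\qquad S'(z)=\min\{1,(2-\eps\log z)_+\},\qquad Z(z)=z-S(z).
\]
Then $S$ is concave, nondecreasing and bounded by $R$, and $Z$ vanishes on $[0,e^{1/\eps}]$. Consequently
\begin{equation}\label{eq:ui}
\ip{Z(\rho)}\le\eps\,(\Ent(\rho)+1),\qquad \ip{|\zeta|,\rho}\le R\,\|\zeta\|_{L^1}+\eps\,(\Ent(\rho)+1)\|\zeta\|_\infty .
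\end{equation}
These two inequalities hold on any probability space. We abbreviate $S=S(\rho)$ and $Z=Z(\rho)$. On each edge let $\sigma=\delta S/\delta\rho\in[0,1]$, with $\sigma^{ij}=S'(\rho^i)$ if $\rho^i=\rho^j$.

\begin{lemma}[Renormalization]\label{lem:renorm}
Let $(\rho,w)$ be admissible, with $\Ent(\rho(0))+\cA(\rho,w)\le B$. There is $C=C(B,\Lambda)$ such that
\begin{equation}\label{eq:sigma}
\sigma\theta\le\hat S+\tfrac12|\delta S|\le R,\qquad \int_0^T\cE_\bG(S)\,dt\le CR,
\end{equation}
and, for every $\varphi$ that is Lipschitz in time,
\begin{equation}\label{eq:renorm}
\frac d{dt}\ip{\varphi,S}=\ip{\dot\varphi+\Delta\varphi,S}+\av{\sigma w\nabla\varphi}+e,\qquad\int_0^T|e|\,dt\le C\eps\|\varphi\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
By Cauchy's mean value theorem, $\sigma\theta=\delta S/\delta\log\rho=zS'(z)$ for some $z$ between $\rho^i$ and $\rho^j$. Concavity gives $zS'(z)\le S(z)\le\max(S^i,S^j)$, which is the first bound. Since $\nabla S=\sigma\theta\nabla\log\rho$, we get $\cE_\bG(S)\le R\,I(\rho)$. Lemma \ref{lem:entropy} then gives the second bound.

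Next,
\[
\frac d{dt}\ip{\varphi,S}=\ip{\dot\varphi,S}+\av{(w-\nabla\rho)\,\nabla(\varphi S'(\rho))}.
\]
The number $\sigma^{ij}$ lies between $S'(\rho^i)$ and $S'(\rho^j)$, so
\[
|\nabla(\varphi S'(\rho))-\sigma\nabla\varphi|\le\|\varphi\|_\infty|\nabla S'(\rho)|\le\eps\|\varphi\|_\infty|\nabla\log\rho| .
\]
As $\sigma\nabla\rho=\nabla S$, the identity in \eqref{eq:renorm} holds with $|e|\le\eps\|\varphi\|_\infty(\frac12\av{w^2/\theta}+\frac32I(\rho))$. We conclude by Lemma \ref{lem:entropy}.
\end{proof}

For a bounded running cost $f$ and a terminal cost $g$, set
\[
\cK(\rho,w)=\cA(\rho,w)+\int_0^T\ip{f,\rho}\,dt+\ip{g,\rho(T)},\qquad \cV(\mu)=\inf_{\rho(0)=\mu}\cK(\rho,w).
\]
The \emph{frozen system} is \eqref{eq:mfg} with $f$ and $g$ in place of $F[\rho]$ and $G[\rho(T)]$. Every solution of \eqref{eq:mfg} solves a frozen system.

\begin{lemma}[Verification]\label{lem:verif}
Let $(\phi,\rho)$ solve the frozen system with $\rho(0)=\mu$. Then $(\rho,\theta h'(-\nabla\phi))$ attains $\cV(\mu)$, and $\ip{\phi(0),\nu}\le\cV(\nu)$ for every density $\nu$, with equality for $\nu=\mu$. The frozen system has no other solution with $\rho(0)=\mu$.
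\end{lemma}
\begin{proof}
Let $(\tilde\rho,\theta(\tilde\rho)v)$ be admissible and start at $\nu$. By concavity, symmetry and homogeneity,
\[
\theta(\tilde\rho^i,\tilde\rho^j)\le\partial_1\theta(\rho^i,\rho^j)\,\tilde\rho^i+\partial_1\theta(\rho^j,\rho^i)\,\tilde\rho^j,
\]
with equality if $\tilde\rho=\rho$. Since $h\ge0$, identity \eqref{eq:basic} and the equation for $\phi$ give
\[
\cK(\tilde\rho,\theta(\tilde\rho)v)-\ip{\phi(0),\nu}\ge\int_0^T\av{\theta(\tilde\rho)\big(l(v)+v\nabla\phi+h(-\nabla\phi)\big)}\,dt\ge0 .
\]
Both inequalities are equalities for $\tilde\rho=\rho$ and $v=h'(-\nabla\phi)$. Any minimizer from $\mu$ must use this $v$, so it equals $\rho$ by uniqueness for ordinary differential equations. The backward equation then determines $\phi$.
\end{proof}

\begin{definition}\label{def:trial}
A Lipschitz curve $\varphi:[0,T]\to\R^\bV$ is an \emph{$M$-trial function} for $(f,g)$ if $\varphi(T)=g$, $|f|\le M$, $|\varphi|\le M$, and there is a Lipschitz curve $b$ with $0\le b\le M$ such that
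\[
|\dot b+\Delta b|\le M,\qquad |\dot\varphi+\Delta\varphi|\le M(1+\Gamma(b)),\qquad \delta\varphi\,\delta b\le0,\qquad|\delta\varphi|\le M|\delta b| .
\]
Its \emph{residual} is $r=\dot\varphi+\Delta\varphi-\sH(\varphi)+f$, and its \emph{defect} is
\[
\mathfrak d(\varphi)=\sup\Big\{\int_0^T\ip{r,\zeta}\,dt:\ |\zeta|\le1,\ \int_0^T\cE_\bG(\zeta)\,dt\le1\Big\}+\Big(\int_0^T\cE^{(4)}_\bG(\varphi)\,dt\Big)^{1/2}.
\]
The supremum is over measurable $\zeta:[0,T]\to\R^\bV$.
\end{definition}

\begin{theorem}[Comparison with a density-independent equation]\label{thm:estimate}
Let $\varphi$ be an $M$-trial function for $(f,g)$, and let $\Ent(\mu)\le B$. There is $C=C(M,B,\Lambda,T)$ such that, for all $\eps\in(0,1)$,
\begin{equation}\label{eq:est1}
|\cV(\mu)-\ip{\varphi(0),\mu}|\le C\big(\eps+e^{2/\eps}\,\mathfrak d(\varphi)\big).
\end{equation}
If $(\phi,\rho)$ solves the frozen system with $\rho(0)=\mu$, then also
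\begin{equation}\label{eq:est2}
\ip{|\phi(0)-\varphi(0)|,\mu}\le C\big(\eps+e^{2/\eps}\,\mathfrak d(\varphi)\big).
\end{equation}
\end{theorem}
\begin{proof}
Write $h$ for the edge function $h(-\nabla\varphi)$ and $\mathfrak d$ for $\mathfrak d(\varphi)$. By the Cauchy--Schwarz inequality, $\av{|\delta S|\,h}\le\frac\Lambda2\cE_\bG(S)^{1/2}\cE^{(4)}_\bG(\varphi)^{1/2}$. Hence, by \eqref{eq:sigma}, every admissible pair from $\mu$ with action at most $C$ satisfies
\begin{equation}\label{eq:small}
\Big|\int_0^T\ip{r,S}\,dt\Big|+\int_0^T\av{|\delta S|\,h}\,dt\le CR\,\mathfrak d .
\end{equation}

\emph{Lower bound.} Comparing with $w=0$, we may restrict to pairs with $\cA\le2M(T+1)$. By \eqref{eq:ui} and Lemma \ref{lem:entropy}, replacing $\rho$ by $S$ in a pairing with $f$ or $\varphi$ costs at most $C\eps$. Therefore \eqref{eq:renorm} gives
\[
\cK(\rho,w)\ge\ip{\varphi(0),\mu}+\int_0^T\Big(\ip{r,S}+\av{\hat Sh+\theta l(w/\theta)+\sigma w\nabla\varphi}\Big)dt-C\eps .
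\]
Since $l\ge0$ and $0\le\sigma\le1$, Fenchel's inequality and \eqref{eq:sigma} yield
\[
\theta l(w/\theta)+\sigma w\nabla\varphi\ge-\sigma\theta h\ge-\big(\hat S+\tfrac12|\delta S|\big)h .
\]
By \eqref{eq:small}, $\cK(\rho,w)\ge\ip{\varphi(0),\mu}-C\eps-CR\mathfrak d$.

\emph{Upper bound.} Let $v=h'(-\nabla\varphi)$, and solve the continuity equation from $\mu$ with $w=\theta(\rho)v$. With $\ell^{ij}=\log(\rho^j/\rho^i)$, it reads
\begin{equation}\label{eq:logrho}
\frac d{dt}\log\rho^i=\sum_j\omega_{ij}\,\frac{e^{\ell^{ij}}-1}{\ell^{ij}}\Big(\ell^{ij}+\frac{v^{ij}}{\sqrt{\omega_{ij}}}\Big).
\end{equation}
For bounded $v$ the right side is bounded below uniformly in $\ell$. So $\rho$ stays positive and exists on $[0,T]$.

The sign condition in Definition \ref{def:trial} gives $w\nabla(b^2)\ge0$ on each edge. Moreover, $(\partial_t+\Delta)b^2\ge2\Gamma(b)-2M^2$. Applying \eqref{eq:basic} to $b^2$, we find $\int_0^T\ip{\Gamma(b),\rho}\,dt\le C$. Since $\theta l(v)\le C\hat\rho\,|\nabla b|^2$, the action is at most $C$, and Lemma \ref{lem:renorm} applies. Subtract \eqref{eq:renorm} from \eqref{eq:basic}, both written for $b^2$. As $(1-\sigma)w\nabla(b^2)\ge0$, we obtain
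\[
\frac d{dt}\ip{b^2,Z}\ge2\ip{\Gamma(b),Z}-2M^2\ip Z-|e| .
\]
Together with \eqref{eq:ui}, this shows that little energy is carried by large values of the density:
\begin{equation}\label{eq:tail}
\int_0^T\ip{1+\Gamma(b),Z}\,dt\le C\eps .
\end{equation}
For our choice of $w$, we have $\theta l(v)+w\nabla\varphi=-\theta h$. Hence \eqref{eq:basic} gives
\[
\cK(\rho,w)-\ip{\varphi(0),\mu}=\int_0^T\big(\ip{r,\rho}+\av{(\hat\rho-\theta)h}\big)\,dt .
\]
Write $\rho=S+Z$. Since $\theta\ge\min(S^i,S^j)$, we have $\hat\rho-\theta\le\hat Z+\frac12|\delta S|$. Also $|r|+\sH(\varphi)\le C(1+\Gamma(b))$. By \eqref{eq:small} and \eqref{eq:tail}, the last integral is at most $C\eps+CR\mathfrak d$. This proves \eqref{eq:est1}.

\emph{The individual value.} Let $\psi=\phi(0)-\varphi(0)$, and let $\nu$ be the density proportional to $(1+\mathbf 1_{\{\psi>0\}})\mu$. Then $\nu\le2\mu$, so $\Ent(\nu)\le2B+4$. Let $\beta$ be the right side of \eqref{eq:est1} for this entropy bound. Lemma \ref{lem:verif} gives $\ip{\psi,\mu}\ge-\beta$ and $\ip{\psi,\nu}\le\beta$. The second inequality implies $\ip{\psi,\mu}+\ip{\psi_+,\mu}\le2\beta$. Thus $\ip{\psi_+,\mu}\le3\beta$ and $\ip{|\psi|,\mu}\le7\beta$.
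\end{proof}

\section{The effective Hamiltonian and approximate solutions}\label{sec:trial}

Condition (W) is in force in this section. Our aim is to construct trial functions whose defects tend to zero.

\subsection{Convergence of energies}

A \emph{test sequence} is a uniformly bounded sequence $\zeta_k:\bV_k\to\R$ with bounded energies that converges in $L^2$ to a function $\zeta$ on $X$. Sums, products and absolute values of test sequences are test sequences. If in addition $\cE_k(\zeta_k)\to\cE(\zeta)$, we write $\zeta_k\Rightarrow\zeta$. Parts (a) and (b) of the next lemma are standard in the theory of Mosco convergence \cite{KS}. Part (c) uses a classical identity that isolates the jump part of a Dirichlet form.

\begin{lemma}[Vanishing of large increments]\label{lem:energy}
\leavevmode
\begin{enumerate}
\item[(a)] If $u_k\to u$ in $L^2$, then $P^k_tu_k\to P_tu$ in $L^2$ and $\liminf\cE_k(u_k)\ge\cE(u)$.
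\item[(b)] Every bounded $u$ of finite energy admits a sequence $u_k\Rightarrow u$. For any such sequence and any test sequence, $\cE_k(u_k,\zeta_k)\to\cE(u,\zeta)$. In particular, the relation $\Rightarrow$ is linear.
\item[(c)] If $u_k\Rightarrow u$, then $\cE_k^{(4)}(u_k)\to0$, and for every test sequence
\begin{equation}\label{eq:gamma}
\ip{\Gamma(u_k),\zeta_k}\to\cE(u,u\zeta)-\tfrac12\cE(u^2,\zeta).
\end{equation}
In the smooth case this limit equals $\int|Du|^2\zeta\,d\m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By contractivity and density, (W) extends to $L^2$-convergent sequences. For $g\in C(X)$ we therefore have
\[
\|P^k_tu_k-g\|_{L^2(\bV_k)}^2=\ip{P^k_{2t}u_k,u_k}-2\ip{P_t^ku_k,g|_{\bV_k}}+\|g\|^2_{L^2(\bV_k)}\to\|P_tu-g\|^2_{L^2(X)} .
\]
Letting $g$ approach $P_tu$ proves the first claim. For the second, pass to the limit in $\cE_k(u_k)\ge t^{-1}\ip{u_k-P^k_tu_k,u_k}$ and then let $t\to0$.

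(b) Take uniformly bounded $v_k\to u$. The convex functions $t\mapsto\ip{P_t^kv_k,v_k}$ converge pointwise to a function that is smooth for $t>0$, so their derivatives converge. This says that $P^k_\tau v_k\Rightarrow P_\tau u$ for every $\tau>0$. Hence $P^k_{\tau_k}v_k\Rightarrow u$ if $\tau_k\to0$ slowly enough. For the second claim, apply (a) to $u_k+s\zeta_k$ and let $s\to0$ from both sides.

(c) We have $(x-y)^4+3(x^2-y^2)^2=4(x-y)(x^3-y^3)$. By (b),
\[
\cE_k^{(4)}(u_k)+3\,\cE_k(u_k^2)=4\,\cE_k(u_k,u_k^3)\to4\,\cE(u,u^3)=3\,\cE(u^2).
\]
The last equality is the chain rule for strongly local forms \cite[Section 3.2]{FOT}. By (a), $\liminf\cE_k(u_k^2)\ge\cE(u^2)$. It follows that $\cE_k^{(4)}(u_k)\to0$ and $u_k^2\Rightarrow u^2$. Now \eqref{eq:gamma} follows from (b) and the identity $\ip{\Gamma(u_k),\zeta_k}=\cE_k(u_k,u_k\zeta_k)-\frac12\cE_k(u_k^2,\zeta_k)$.
\end{proof}

\begin{lemma}[Linear parabolic equations]\label{lem:parabolic}
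Let $-\dot b_k-\Delta b_k=q_k$, where $q_k$ and $b_k(T)$ are uniformly bounded and converge in $L^2$ to $q$ and $b(T)$. Let $b$ be the mild solution of $-\partial_tb-\sL b=q$. Then $b_k(t)\to b(t)$ in $L^2$ for every $t$, and
\[
\cE_k(b_k(\cdot))\to\cE(b(\cdot))\ \text{ in }L^1(0,T),\qquad \int_0^T\cE_k^{(4)}(b_k)\,dt\to0 .
\]
\end{lemma}
\begin{proof}
By Duhamel's formula, the $b_k$ are uniformly bounded, and they converge by Lemma \ref{lem:energy}(a). The energy identity
\[
\int_0^T\cE_k(b_k)\,dt=\tfrac12\ip{b_k(T)^2}-\tfrac12\ip{b_k(0)^2}+\int_0^T\ip{q_k,b_k}\,dt
\]
and its analogue for $b$ show that the integrated energies converge. By Lemma \ref{lem:energy}(a) and dominated convergence, $(\cE(b)-\cE_k(b_k))_+\to0$ in $L^1(0,T)$. Hence the energies converge in $L^1(0,T)$. Every subsequence thus has a further subsequence with $b_k(t)\Rightarrow b(t)$ for almost every $t$. Since $\cE_k^{(4)}(b_k)\le C\cE_k(b_k)$, Lemma \ref{lem:energy}(c) and Vitali's theorem give the last claim.
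\end{proof}

\subsection{Existence of an effective Hamiltonian}

\begin{definition}\label{def:eff}
In the smooth case, a measurable function $\bar H\ge0$ that satisfies \eqref{eq:Hbar} is an \emph{effective Hamiltonian} of $(\bG_k)$ if
\begin{equation}\label{eq:eff}
\ip{\sH(u_k),\zeta_k}\to\int_X\bar H(x,Du)\,\zeta\,d\m
\end{equation}
whenever $u\in C^1(X)$, $u_k\Rightarrow u$, and $\zeta_k\to\zeta$ is a test sequence.
\end{definition}

\begin{proposition}[Compactness of Hamiltonians]\label{prop:eff}
In the smooth case, some subsequence of $(\bG_k)$ has an effective Hamiltonian.
\end{proposition}
\begin{proof}
Let $u_k\Rightarrow u$ and $v_k\Rightarrow v$ with $u,v\in C^1(X)$, and let $\zeta_k\to\zeta$ be a test sequence. Write $\|\cdot\|_\zeta$ for the norm of $L^2(|\zeta|\m)$. We have $|h(p)-h(p')|\le\Lambda|p-p'|(|p|+|p'|)$. The Cauchy--Schwarz inequality and \eqref{eq:gamma}, applied with $|\zeta_k|$, give
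\begin{equation}\label{eq:lip}
\limsup_k\ip{|\sH(u_k)-\sH(v_k)|,|\zeta_k|}\le\Lambda\|Du-Dv\|_\zeta\big(\|Du\|_\zeta+\|Dv\|_\zeta\big).
\end{equation}
Let $\mathcal D$ be a countable dense $\mathbb Q$-linear subspace of $C^1(X)$. Choose a sequence $u_k\Rightarrow u$ for each $u\in\mathcal D$. Pass to a subsequence along which $\ip{\sH(u_k),\zeta_k}$ converges for all $u,\zeta\in\mathcal D$.

With $v_k=0$, the right side of \eqref{eq:lip} is at most $\Lambda\|Du\|_\infty^2\|\zeta\|_{L^1}$. Hence, for $u\in\mathcal D$, the limit exists for every test sequence and has the form $\int\mathfrak h_u\zeta\,d\m$, where $0\le\mathfrak h_u\in L^\infty(X)$ and $\mathfrak h_0=0$. The bound on $|\int(\mathfrak h_u-\mathfrak h_v)\zeta\,d\m|$ given by \eqref{eq:lip} extends to all $\zeta\in L^1(X)$. Taking indicators of small balls, we obtain
\[
|\mathfrak h_u-\mathfrak h_v|\le\Lambda|Du-Dv|\,(|Du|+|Dv|)\qquad\text{a.e.}
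\]
By \eqref{eq:h}, the function $\frac12\sH(u_k)+\frac12\sH(v_k)-\sH(\frac{u_k+v_k}2)$ lies between $\frac1{8\Lambda}\Gamma(u_k-v_k)$ and $\frac\Lambda8\Gamma(u_k-v_k)$. Testing with nonnegative sequences gives
\[
\tfrac1{8\Lambda}|Du-Dv|^2\le\tfrac12\mathfrak h_u+\tfrac12\mathfrak h_v-\mathfrak h_{(u+v)/2}\le\tfrac\Lambda8|Du-Dv|^2\qquad\text{a.e.}
\]
Outside one null set, these inequalities hold for all $u,v\in\mathcal D$, and $\{Du(x):u\in\mathcal D\}$ is dense in $T_x^*X$. So $\bar H(x,Du(x)):=\mathfrak h_u(x)$ is well defined and extends by continuity in $p$ to a function satisfying \eqref{eq:Hbar}. On the null set, put $\bar H=|p|^2/2$. Finally, \eqref{eq:lip} extends \eqref{eq:eff} from $\mathcal D$ to $C^1(X)$.
\end{proof}

\subsection{Construction of trial functions}

\begin{proposition}[Vanishing defect]\label{prop:trial}
Assume either that we are in the quadratic case, or that we are in the smooth case with {\rm(C)} and an effective Hamiltonian. Let $f_k\to f$ and $g_k\to g$ in $L^2$ be uniformly bounded, where $g$ is a terminal cost as in Section \ref{sec:limit}. Then there are $M$ and $M$-trial functions $\varphi_k$ for $(f_k,g_k)$ such that
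\[
\mathfrak d(\varphi_k)\to0,\qquad \varphi_k(t)\to\Phi[f,g](t)\ \text{ in }L^2\text{ for every }t .
\]
\end{proposition}
\begin{proof}
\emph{The quadratic case.} Let $b_k$ solve \eqref{eq:FK} on $\bG_k$ with data $(f_k,g_k)$. By the maximum principle, $C^{-1}\le b_k\le C$. Iterating Duhamel's formula expresses $b_k(t)$ as a series that converges uniformly in $k$. Each term converges as $k\to\infty$ by Lemma \ref{lem:energy}(a). Thus $b_k(t)\to b(t)$, and Lemma \ref{lem:parabolic} applies with $q_k=-\frac12f_kb_k$.

Set $\varphi_k=-2\log b_k$ and $z^{ij}=\varphi_k^j-\varphi_k^i$. Then
\[
(\dot\varphi_k+\Delta\varphi_k+f_k)^i=\sum_j\omega_{ij}\big(2e^{-z^{ij}/2}-2+z^{ij}\big)=\sH(\varphi_k)^i+O\Big(\sum_j\omega_{ij}|z^{ij}|^3\Big).
\]
Hence $\varphi_k$ is an $M$-trial function for a fixed $M$, and its residual satisfies
\[
\int_0^T\ip{|r_k|}\,dt\le C\Big(\int_0^T\cE_k(b_k)\,dt\Big)^{1/2}\Big(\int_0^T\cE_k^{(4)}(b_k)\,dt\Big)^{1/2}\to0 .
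\]
Since also $\cE_k^{(4)}(\varphi_k)\le C\cE_k^{(4)}(b_k)$, the defect tends to zero.

\emph{The smooth case.} Let $\phi=\Phi[f,g]$, and choose uniformly bounded $H_k\to\bar H(x,D\phi)$ in $L^2$. Solve the linear equation
\[
-\dot\varphi_k-\Delta\varphi_k=f_k-H_k,\qquad\varphi_k(T)=g_k .
\]
This is an $M$-trial function, with $b_k=\|\varphi_k\|_\infty-\varphi_k$. Its residual is $r_k=H_k-\sH(\varphi_k)$. By Lemma \ref{lem:parabolic}, $\varphi_k(t)\to\phi(t)$ and $\int_0^T\cE_k^{(4)}(\varphi_k)\,dt\to0$.

It remains to show that $\int_0^T\ip{r_k,\zeta_k}\,dt\to0$ whenever $|\zeta_k|\le1$ and $\int_0^T\cE_k(\zeta_k)\,dt\le1$. We may pass to a subsequence such that, for almost every $t$, both $\varphi_k(t)\Rightarrow\phi(t)$ and $H_k(t)\to\bar H(\cdot,D\phi(t))$. For such $t$ and any $L>0$, condition (C) and \eqref{eq:eff} give
\[
\ip{r_k(t),\zeta_k(t)}\,\mathbf 1_{\{\cE_k(\zeta_k(t))\le L\}}\to0 .
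\]
The functions $|\ip{r_k,\zeta_k}|\le C(1+\cE_k(\varphi_k))$ are uniformly integrable on $(0,T)$, by Lemma \ref{lem:parabolic}. The set of times where $\cE_k(\zeta_k)>L$ has measure at most $1/L$. Let $k\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Convergence of value functions, equilibria and master fields}\label{sec:conv}

We keep (W) and the hypotheses of Proposition \ref{prop:trial}, except in the converse part of the last proof. Fix $\mu_k\to\mu$ with bounded entropy. The following consequence of \eqref{eq:ui} will be used repeatedly:
\begin{equation}\label{eq:pair}
\ip{\zeta_k,\nu_k}\to\ip{\zeta,\nu}\quad\text{if }\zeta_k\to\zeta\text{ boundedly in }L^1\text{ and }\nu_k\to\nu\text{ with bounded entropy.}
\end{equation}
To see it, approximate $\zeta$ in $L^1$ by a continuous function with the same bound.

\begin{lemma}[Compactness of curves]\label{lem:compact}
Let $(\rho_k,w_k)$ be admissible pairs from $\mu_k$ with bounded actions. Then a subsequence of $(\rho_k)$ converges in $\mathbf C$. Under {\rm(C)}, it also converges in $L^1([0,T]\times\Omega)$.
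\end{lemma}
\begin{proof}
Let $\zeta\in C(X)$ with $|\zeta|\le1$, and set $\zeta_k=P^k_\tau\zeta$, so that $\cE_k(\zeta_k)\le1/\tau$. By \eqref{eq:sigma} and \eqref{eq:renorm},
\[
|\ip{\zeta_k,S(\rho_k(t))-S(\rho_k(s))}|\le C\big(R|t-s|/\tau\big)^{1/2}+C\eps .
\]
Using \eqref{eq:ui} and Lemma \ref{lem:entropy}, we deduce
\[
\Big|\int\zeta\,d\rho_k(t)-\int\zeta\,d\rho_k(s)\Big|\le C\big(R|t-s|/\tau\big)^{1/2}+2R\,\|\zeta_k-\zeta\|_{L^1(\bV_k)}+C\eps .
\]
The norm on the right tends to $\|P_\tau\zeta-\zeta\|_{L^1(X)}$. Choosing first $\eps$ and then $\tau$, we see that the functions $t\mapsto\int\zeta\,d\rho_k(t)$ are equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\rho\in\mathbf C$.

Assume (C), fix $t$ and $L$, and consider the indices $k$ with $I(\rho_k(t))\le L$. For each $\eps$, the functions $S(\rho_k(t))$ are bounded by $R$ and have energy at most $RL$. They lie within $C\eps$ of $\rho_k(t)$ in $L^1$. So along these indices $\rho_k(t)$ is relatively compact in $L^1$, and its limit points are functions on $X$. The only possible limit is $\rho(t)$. By Lemma \ref{lem:entropy}, the set of times with $I(\rho_k(t))>L$ has measure at most $C/L$. Dominated convergence completes the proof.
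\end{proof}

Let $\cV_k$ be the value $\cV$ on $\bG_k$ for data $(f_k,g_k)$ as in Proposition \ref{prop:trial}. That proposition, \eqref{eq:est1} and \eqref{eq:pair} give
\begin{equation}\label{eq:linear}
\cV_k(\mu_k)\to\ip{\Phi[f,g](0),\mu}.
\end{equation}

\begin{proposition}[Convergence of actions]\label{prop:gamma}
The functionals $\cJ_k$ $\Gamma$-converge to $\cJ$ on $\mathbf C$.
\end{proposition}
\begin{proof}
The space $\mathbf C$ is separable and metrizable, so every subsequence has a further subsequence with a $\Gamma$-limit $\cJ'$. It suffices to prove that $\cJ'=\cJ$.

The functional $\cJ'$ is convex and lower semicontinuous. Its sublevel sets are compact. Indeed, if $\cJ'(\rho^m)\le C$, choose $k_m\uparrow\infty$ and curves within distance $1/m$ of $\rho^m$ on which $\cJ_{k_m}\le C+1$, and apply Lemma \ref{lem:compact}. The same lemma ensures that infima converge under continuous bounded perturbations. By \eqref{eq:linear} and (P2), for every $f\in C([0,T]\times X)$,
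\[
\min_\rho\Big\{\cJ'(\rho)+\int_0^T\!\!\int f\,d\rho(t)\,dt\Big\}=\ip{\Phi[f,0](0),\mu}=\min_\rho\Big\{\cJ(\rho)+\int_0^T\!\!\int f\,d\rho(t)\,dt\Big\}.
\]
Embed $\mathbf C$ continuously in the space of measures on $[0,T]\times X$ with the weak-$*$ topology, and extend $\cJ$ and $\cJ'$ by $+\infty$. Both extensions are convex, and they are lower semicontinuous because their sublevel sets are compact. They have the same Legendre transform, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
The subsequence in Theorem \ref{thm:general} is provided by Proposition \ref{prop:eff}. The next three steps apply to both theorems.

\emph{Value functions.} The terms involving $\cF$ and $\cG$ in \eqref{eq:value} are bounded and continuous on $\mathbf C$. Assertion (ii) follows from Proposition \ref{prop:gamma} and Lemma \ref{lem:compact}.

\emph{Equilibria.} Let $(\phi_k,\rho_k)$ solve \eqref{eq:mfg}, and set $f_k=F[\rho_k]$ and $g_k=G[\rho_k(T)]$. By Lemma \ref{lem:verif}, $\rho_k$ attains $\cV_k(\mu_k)$. Comparison with $w=0$ shows that the actions are bounded. By Lemma \ref{lem:compact}, along a subsequence $\rho_k\to\rho$ in $\mathbf C$, and also in $L^1$ under (C). Hence $f_k\to f:=F[\rho]$ and $g_k\to g:=G[\rho(T)]$ boundedly in $L^2$. This holds for nonlocal couplings in general, and for local ones under (C). Proposition \ref{prop:gamma}, \eqref{eq:pair} and \eqref{eq:linear} yield
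\[
\cJ(\rho)+\int_0^T\ip{f,\rho}\,dt+\ip{g,\rho(T)}\le\lim_k\cV_k(\mu_k)=\ip{\Phi[f,g](0),\mu}.
\]
So $\rho$ is the minimizer in (P2), and $(\phi,\rho)$ is an equilibrium with $\phi=\Phi[f,g]$.

Let $\varphi_k$ be given by Proposition \ref{prop:trial}, and fix $t<T$. Its restriction to $[t,T]$ is a trial function with no larger defect, and $\Ent(\rho_k(t))$ is bounded. By \eqref{eq:est2} on $[t,T]$,
\[
\ip{|\phi_k(t)-\varphi_k(t)|,\rho_k(t)}\to0 .
\]
For $t=T$ this quantity is zero. Since $\varphi_k(t)\to\phi(t)$ boundedly in $L^2$, \eqref{eq:ui} gives \eqref{eq:conv}.

\emph{Uniqueness.} Let $\rho\ne\rho'$ be two equilibria from $\mu$. By (P2), each is strictly better than the other for its own costs. Adding the two inequalities gives
\[
\int_0^T\ip{F[\rho]-F[\rho'],\rho-\rho'}\,dt+\ip{G[\rho(T)]-G[\rho'(T)],\rho(T)-\rho'(T)}<0 .
\]
This is impossible for a monotone coupling. The limit is then unique, so the whole sequence converges.

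\emph{Necessity of {\rm(W)} in Theorem \ref{thm:main}.} Let $f\in C(X)$ be positive, and let $\mu_k$ and $\mu$ be the densities proportional to $f$. By linearity, (W) follows once we show that $P^k_T\mu_k\to P_T\mu$ in $\cP(X)$ for every $T$. Under (iii), this is the case $F=G=0$. Under (ii), let $\nu$ be a limit point of $P^k_T\mu_k$. Take $\cF=0$, and let $\cG$ be the distance to $\nu$ in a metric for $\cP(X)$. The control $w=0$ shows that $\cU_k(\mu_k)\to0$ along a subsequence, so $\cU(\mu)=0$. By (P1), some curve with $\cJ=0$ ends at $\nu$. By (P2) with zero costs, the only such curve is $P_t\mu$. Hence $\nu=P_T\mu$.
\end{proof}

\section{Homogenization in stationary ergodic environments}\label{sec:random}

We take $\Omega=[0,1)^d$ and $\mathsf x_k(y)=\lfloor ky\rfloor/k$, so that functions on $\bV_k$ become piecewise constant functions on $\T^d$. Let $D^k_a\zeta=k(\zeta(\cdot+e_a/k)-\zeta)$. For an integrable random variable $Y$, set $Y^{(k)}(y)=Y\circ\mathsf s_{\lfloor ky\rfloor}$. The ergodic theorem states that, almost surely,
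\begin{equation}\label{eq:ergodic}
Y^{(k)}\rightharpoonup\mathbf EY\quad\text{weakly in }L^1(\Omega);
\end{equation}
see \cite[Chapter 7]{JKO}. In particular $(Y^{(k)})$ is uniformly integrable. We shall need \eqref{eq:ergodic} for only countably many $Y$, none of which depends on the data of the game. With this notation,
\[
\cE_k(\zeta)=\sum_a\int\omega_a^{(k)}(D^k_a\zeta)^2\,dy .
\]

The map $p\mapsto\xi^p$ is linear, and $\xi^p$ is orthogonal to every $\mathsf D\chi$. Hence the integrable flux $J^p_a=\omega_a\xi^p_a$ satisfies
\begin{equation}\label{eq:flux}
\sum_a\big(J^p_a-J^p_a\circ\mathsf s_{-e_a}\big)=0,\qquad\mathbf EJ^p=\bar Ap .
\end{equation}
Since $\mathbf E\xi^p=p$, we have $p_a^2\le\mathbf E[\omega_a^{-1}]\,p\cdot\bar Ap$. So $\bar A$ is positive definite, and we give $\T^d$ the flat metric for which $\cE(u)=\int Du\cdot\bar ADu\,dy$. The function $\bar H$ in \eqref{eq:cell} satisfies \eqref{eq:Hbar} for this metric. The first three steps below are the usual proof of linear homogenization, which we include because the weights are degenerate and the environment is wrapped around the torus.

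\begin{proof}[Proof of Theorem \ref{thm:random}]
\emph{Compactness.} Let $\zeta_k$ be uniformly bounded with bounded energies. For measurable $A\subset\Omega$,
\[
\int_A|D^k_a\zeta_k|\,dy\le\cE_k(\zeta_k)^{1/2}\Big(\int_A(\omega_a^{-1})^{(k)}dy\Big)^{1/2}.
\]
Thus the difference quotients are uniformly integrable. The $\zeta_k$ are bounded in $BV(\T^d)$, hence relatively compact in $L^2$, and their limit points lie in $W^{1,1}(\T^d)$. This proves (C).

\emph{Lower bound.} Suppose in addition that $\zeta_k\to\zeta$. Let $\Psi\in C_c^\infty((0,1)^d;\R^d)$, sampled on the grid. Completing the square gives
\[
\cE_k(\zeta_k)\ge2\sum_{a,c}\int\Psi_c\,(J_a^{e_c})^{(k)}D^k_a\zeta_k\,dy-\sum_{a,c,c'}\int\Psi_c\Psi_{c'}\,(\omega_a\xi_a^{e_c}\xi_a^{e_{c'}})^{(k)}\,dy .
\]
Sum by parts in the first term. By \eqref{eq:flux}, the difference falls only on $\Psi$, and the term equals
\[
-2\sum_{a,c}\int\zeta_k(y+e_a/k)\,D_a^k\Psi_c\,(J_a^{e_c})^{(k)}\,dy .
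\]
By \eqref{eq:ergodic} and the bounded convergence in measure of $\zeta_k$, this tends to $2\int D\zeta\cdot\bar A\Psi\,dy$. The second sum tends to $\int\Psi\cdot\bar A\Psi\,dy$. Taking the supremum over $\Psi$ gives $\zeta\in H^1(\T^d)$ and $\liminf\cE_k(\zeta_k)\ge\cE(\zeta)$.

\emph{Upper bound and {\rm(W)}.} For rational $\eta>0$, choose bounded $\chi_1,\dots,\chi_d$ such that $\tilde\xi^p:=p+\sum_cp_c\mathsf D\chi_c$ satisfies $\|\tilde\xi^p-\xi^p\|\le\eta|p|$ for all $p$. For $u\in C^1(\T^d)$, define on the grid
\[
\tilde u_k=u+k^{-1}\sum_c\partial_cu\,\chi_c^{(k)} .
\]
Then $\tilde u_k\to u$ uniformly, and $D^k_a\tilde u_k$ is uniformly bounded. Except on the edges that wrap around the torus, we have, uniformly,
\[
D_a^k\tilde u_k(y)=\big(\tilde\xi_a^{\,p}\big)^{(k)}(y)\Big|_{p=Du(y)}+o(1).
\]
The exceptional edges occupy a set of vanishing measure. They contribute $o(1)$ to the sums below, by the uniform integrability of $\omega_a^{(k)}$. The functions $\omega_a(\tilde\xi^p_a)^2$ and $h_a(\sqrt{\omega_a}\tilde\xi^p_a)$ are locally Lipschitz in $p$ with constant $C\omega_a$. We approximate $Du$ by step functions with rational values and apply \eqref{eq:ergodic}. For $\zeta\in C^1(\T^d)$ this gives
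\begin{align}
\cE_k(\tilde u_k)&\to\int\|\tilde\xi^{Du(y)}\|^2dy=\cE(u)+O(\eta^2),\label{eq:rec1}\\
\ip{\sH(\tilde u_k),\zeta}&\to\int\zeta\;\mathbf E\sum_ah_a\big(\sqrt{\omega_a}\,\tilde\xi_a^{Du(y)}\big)\,dy=\int\zeta\,\bar H(Du)\,dy+O(\eta).\label{eq:rec2}
\end{align}

For $f\in C(\T^d)$ and $\lambda>0$, the function $(\lambda-\Delta)^{-1}f$ on $\bG_k$ is bounded by $\|f\|_\infty/\lambda$ and minimizes $\cE_k(\zeta)+\lambda\ip{\zeta^2}-2\ip{f,\zeta}$. By compactness, the lower bound and \eqref{eq:rec1}, it converges to $(\lambda-\sL)^{-1}f$. The spectral measures of $f$ therefore have convergent Stieltjes transforms and convergent total masses, so they converge weakly. This gives (W) for $g=f$, and polarization gives (W) in general.

\emph{The effective Hamiltonian.} Let $u_k\Rightarrow u\in C^1(\T^d)$. By Lemma \ref{lem:energy}(b), $\cE_k(u_k,\tilde u_k)\to\cE(u)$. Then \eqref{eq:rec1} implies $\limsup\cE_k(u_k-\tilde u_k)\le C\eta^2$, and hence
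\[
\limsup_k\|\sH(u_k)-\sH(\tilde u_k)\|_{L^1}\le C\eta .
\]
Letting $\eta\to0$ in \eqref{eq:rec2}, we obtain \eqref{eq:eff} for the restrictions of $C^1$ functions $\zeta$. These restrictions are test sequences, since $\mathbf E\omega_a<\infty$. By \eqref{eq:lip} with $v_k=0$ and the density of $C^1$ in $L^1$, \eqref{eq:eff} holds for all test sequences. So $\bar H$ is an effective Hamiltonian of the whole sequence, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Nash equilibria via Markov chains on irregular graphs}\label{sec:nash}

We now take $h_{ij}(p)=p^2/2$ and assume (U1)--(U3); condition (W) is not needed. With $\ell=\log(\rho^j/\rho^i)$, a direct computation gives
\[
\partial_1\theta(\rho^i,\rho^j)=\frac{e^\ell-1-\ell}{\ell^2}=:\kappa(\ell),\qquad\frac{\theta(\rho^i,\rho^j)}{\rho^i}=1+\ell\kappa(\ell).
\]
Moreover, $|2\kappa(\ell)-1|\le|\ell|$ for $|\ell|\le1$. We use the time-reversed potential $\psi=-\phi-2\log\rho$, familiar from the Hopf--Cole transformation for Schr\"odinger bridges on graphs \cite{LL}. For $z=\phi^j-\phi^i$, we have $\psi^j-\psi^i=-(z+2\ell)$ and
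\[
z-\tfrac12\kappa z^2-2(1+\ell\kappa)(\ell+z)=-(z+2\ell)-\tfrac12\kappa\,(z+2\ell)^2 .
\]
In view of \eqref{eq:logrho}, the frozen system is therefore equivalent to
\begin{equation}\label{eq:two}
\begin{cases}
-\dot\phi^i=\Delta\phi^i-\frac12\sum_j\omega_{ij}\kappa(\ell^{ij})(\phi^j-\phi^i)^2+f^i,&\phi(T)=g,\\[1mm]
\phantom{-}\dot\psi^i=\Delta\psi^i-\frac12\sum_j\omega_{ij}\kappa(\ell^{ij})(\psi^j-\psi^i)^2+f^i,&\psi(0)=-\phi(0)-2\log\mu,
\end{cases}
\end{equation}
together with $\ell=\frac12\delta(\phi+\psi)$. Both equations have the same form, so one regularity lemma will serve for both. For a sequence of functions $u_k(t,i)$, define
\[
\osc_r(u)=\limsup_k\ \sup_t\max_{\sd(i,j)\le r}|u_k^i(t)-u_k^j(t)|,\qquad\osc(u)=\lim_{r\to0}\osc_r(u).
\]

\begin{lemma}[Asymptotic equicontinuity]\label{lem:osc}
Let $M\ge1$, $M'=M(1+T)$ and $0<\eta\le1/(4M')$. Let $f_k$ and $\gamma_k$ be continuous in time, with $|f_k|\le M$ and $|\gamma_k^{ij}|\le\eta$. Suppose that $|u_k(0)|\le M$ and $\osc(u(0))=0$. Then, for large $k$, the solution of
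\[
\dot u_k^i=\Delta u_k^i-\frac14\sum_j\omega_{ij}(1+\gamma_k^{ij})(u_k^j-u_k^i)^2+f_k^i
\]
exists on $[0,T]$. It satisfies $|u_k|\le M'$ and $\osc(u)=0$.
\end{lemma}
\begin{proof}
Let $[0,T_k]\subset[0,T]$ be the largest interval on which the solution exists and $|\delta u_k|\le\eta$ on every edge. By (U1), $T_k>0$ for large $k$. We work on these intervals and drop the index $k$.

For $0<\lambda\le1$, the function $y=e^{-\lambda u}$ satisfies
\[
\dot y^i-\Delta y^i=y^i\Big(-\lambda f^i+\frac\lambda4\sum_j\omega_{ij}(\delta u^{ij})^2\big(1+\gamma^{ij}-2\lambda e^{\vartheta^{ij}}\big)\Big),\qquad|\vartheta^{ij}|\le\eta,
\]
by Taylor's formula. Let $\lambda_\pm=\frac12(1\pm\eta)e^{\pm\eta}$. Then $0<\lambda_-<\lambda_+\le1$ and $\lambda_+-\lambda_-\le3\eta$. The sum above is nonpositive for $\lambda=\lambda_+$ and nonnegative for $\lambda=\lambda_-$. Set $N_\lambda^sv=-\lambda^{-1}\log P^k_se^{-\lambda v}$. The comparison principle for the heat equation gives
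\begin{equation}\label{eq:sandwich}
N^s_{\lambda_+}u(t-s)-Ms\le u(t)\le N^s_{\lambda_-}u(t-s)+Ms,\qquad0\le s\le t .
\end{equation}
Taking $s=t$ shows that $|u|\le M'$.

Fix $\tau>0$. For $t\le\tau$, \eqref{eq:sandwich} with $s=t$ gives
\[
|u^i(t)-u^i(0)|\le M\tau+C\sum_jp^k_t(i,j)\,|u^j(0)-u^i(0)| .
\]
By (U3) and $\osc(u(0))=0$, the right side tends to zero uniformly as $k\to\infty$ and then $\tau\to0$.

For $t\ge\tau$, use \eqref{eq:sandwich} with $s=\tau$ and $v=u(t-\tau)$. By (U2), the functions $N^\tau_{\lambda_+}v$ have $\osc=0$. To bound the gap in \eqref{eq:sandwich} at a vertex $i$, let $K(\lambda)=\log(P^k_\tau e^{-\lambda v})^i$. Since $(K/\lambda)'=\lambda^{-2}\int_0^\lambda sK''(s)\,ds$,
\[
0\le(N^\tau_{\lambda_-}v-N^\tau_{\lambda_+}v)^i\le\frac{3\eta}2\max_{[0,1]}K'' .
\]
Here $K''$ is the variance of $v$ under a probability that is at most $e^{2M'}p^k_\tau(i,\cdot)$. Hence, for every $r>0$,
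\[
K''\le\max_{j:\,\sd(i,j)\le r}|v^i-v^j|^2+\frac Cr\sum_jp^k_\tau(i,j)\,\sd(i,j).
\]
Combine the two ranges of $t$, and let $\tau\to0$ using (U3). We obtain $\osc(u)\le\frac{3\eta}2\osc_r(u)^2$ for every $r>0$. Letting $r\to0$ and using $\osc(u)\le2M'$ gives
\[
\osc(u)\le3\eta M'\osc(u)\le\tfrac34\osc(u).
\]
So $\osc(u)=0$. By (U1), the edge increments tend to zero uniformly on $[0,T_k]$. This forces $T_k=T$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Let $(\phi_k,\rho_k)$ solve \eqref{eq:mfg}, and set $f_k=F[\rho_k]$ and $g_k=G[\rho_k(T)]$. Choose $M_1\ge1$ that bounds $|f_k|$, $|g_k|$ and $2|\log\mu_k|$ for large $k$. We have $\osc(g)=0$ because $G$ is uniformly continuous, and $\osc(\log\mu_k)=0$ by assumption. Set $M_2=M_1(2+T)$ and $\eta=1/(4M_2(1+T))$.

Let $\mathcal B_k$ be the closed convex set of skew-symmetric edge functions $\ell$ that are continuous in time and satisfy $|\ell|\le\eta$. For $\ell\in\mathcal B_k$, solve the first equation in \eqref{eq:two} with data $(f_k,g_k)$. Then solve the second with $\mu=\mu_k$, and put $\mathcal T_k\ell=\frac12\delta(\phi+\psi)$.

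Take an arbitrary sequence $\ell_k\in\mathcal B_k$, and let $\gamma_k=2\kappa(\ell_k)-1$. Lemma \ref{lem:osc} applies to $\phi$ with time reversed and $M=M_1$. It then applies to $\psi$ with $M=M_2$. Since the sequence $\ell_k$ was arbitrary, $\mathcal T_k$ is defined on all of $\mathcal B_k$ for large $k$, and by (U1)
\begin{equation}\label{eq:incr}
\sup_{\ell\in\mathcal B_k}\ \max_{t,\,(i,j)\in\bE_k}\big(|\delta\phi^{ij}|+|\delta\psi^{ij}|\big)\to0 .
\end{equation}
For large $k$, the map $\mathcal T_k$ therefore sends $\mathcal B_k$ into itself. It is continuous, by continuous dependence for ordinary differential equations. Its image is uniformly Lipschitz in time for fixed $k$, hence relatively compact. Schauder's theorem gives a fixed point.

At the fixed point, $\phi$ and $\rho=e^{-(\phi+\psi)/2}$ solve the frozen system with $\rho(0)=\mu_k$. By Lemma \ref{lem:verif}, they coincide with $\phi_k$ and $\rho_k$. Finally,
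\[
Q^{ij}_k/\omega_{ij}-1=\kappa(\ell^{ij})\,\delta\phi^{ij},\qquad|\ell^{ij}|\le\eta,
\]
and the conclusion follows from \eqref{eq:incr}.
\end{proof}

\end{document}
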